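# Counting the horizons of Lee–Wick black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine the number of horizons of the regular black holes of Lee–Wick gravity in the effective delta source approximation. For the sixth-derivative model with mass $\mu=a+ib$, earlier work bounded this number by counting the extrema of the metric function, and estimated the bound in terms of $q=b/a$. We compute the bound exactly and prove that it is twice the number of black hole regimes. However, we show that in general no black hole attains it. We obtain an exact rule for the true maximum, which grows as $(2/\pi)\,q\ln q$ instead of $(3/\pi)\,q\ln q$. We also give a formula for the number of horizons whose error is at most five, for every mass and every $q\geq3$. Finally, we extend the counting to a class of models with arbitrarily many derivatives, where the maximum grows as $(2\nu/\pi)\,q\ln q$, with $\nu$ the multiplicity of the least damped pair of poles.

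## 1. Introduction

Lee–Wick gravity is a family of higher-derivative theories whose ghost-like poles come in complex conjugate pairs [1]. The extra derivatives make these theories super-renormalizable [2], and the complex poles allow the ghosts to be treated by the prescription of Lee and Wick [3]. The models of interest here have the action

$$
S=\frac{1}{16\pi G}\int d^4x\sqrt{-g}\,\big[R+G_{\mu\nu}F(\Box)R^{\mu\nu}\big],\tag{1.1}
$$

where $F$ is a polynomial. The massive poles are the zeros of $f(z)=1+zF(z)$. The simplest case has six derivatives, with

$$
f(z)=\Big(1-\frac{z}{\mu^2}\Big)\Big(1-\frac{z}{\bar\mu^2}\Big),\qquad \mu=a+ib,\qquad a,b>0 .\tag{1.2}
$$

The complete field equations have mostly been studied through local expansions [4], so the black holes used in applications solve effective equations with a smeared delta source. The first was obtained by Bambi, Modesto and Wang for $a=b$ [5]. Burzillà, Giacchini, de Paula Netto and Modesto [6] extended it to any ratio $q=b/a$ and found multiple horizons, mass gaps and remnants. They bounded the number of horizons by $n_{\rm E}+1$, where $n_{\rm E}$ is the number of extrema of the metric function, and derived an approximate formula for this bound. From plots they inferred that the maxima and the minima form monotonic sequences, in which case the bound is attained.

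For general form factors, it is known that there is a mass gap and that the number of horizons is even [7]. Later studies of quasinormal modes [8] and shadows [9] located the horizons of the model (1.2) numerically for small $q$. In a different setting, quasi-topological theories can be designed to have arbitrarily many horizons [10]. To our knowledge, Ref. [6] remains the best result on the number of horizons in Lee–Wick gravity.

However, the sequence of minima is not monotonic in general. As the mass grows, some pairs of inner horizons disappear before the last outer pairs are created. Here we take this into account and find the true maximal number of horizons. It is below the bound of [6] already at $q=3.05$, and tends to two thirds of that bound for large $q$.

The remaining sections are arranged as follows. In Sec. 2 we recall the solutions and put the mass function in a convenient form. In Sec. 3 we count the horizons of the sixth-derivative model, and in Sec. 4 we consider models with more derivatives. The remnants are discussed in Sec. 5, and Sec. 6 contains our conclusions. The proofs are given in three Appendices. We set $c=\hbar=1$, and $W_0$, $W_{-1}$ denote the real branches of the Lambert function [11].

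## 2. Lee–Wick black holes

### 2.1 Effective metric

The solutions of [5–7] have the form

$$
ds^2=-Ae^{B}dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad A=1-\frac{2GM\tilde m}{r},\tag{2.1}
$$

where the dimensionless mass function is

$$
\tilde m=\frac2\pi\int_0^r dr'\,r'\int_0^\infty dk\,\frac{k\sin (kr')}{f(-k^2)}\tag{2.2}
$$

and tends to 1 at infinity. As in [6], a horizon is a point where $A$ changes sign. The function $B(r)$ plays no role in the counting, so our results hold for both families of solutions in [6]. We write $N(M)$ for the number of horizons and $N_{\max}$ for its maximum over $M>0$.

With the variables $y=br$ and $x=ar$, we have

$$
A=1-\frac{u(y)}{\lambda},\qquad u(y)=\frac{\tilde m(y)}{y},\qquad \lambda=\frac1{2GMb}.\tag{2.3}
$$

Thus the horizons are the points where $u$ crosses the level $\lambda$. This is the formulation of [6], whose function $Z_q$ equals $2qu$. Note that $u$ vanishes at $y=0$ and at infinity. Primes will denote derivatives with respect to $y$.

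### 2.2 Oscillations of the mass function

Let $\epsilon=1/q$ and $\kappa=1+\epsilon^2$. For the model (1.2), the mass function is [6]

$$
\tilde m=1-e^{-\epsilon y}(P\cos y+Q\sin y),\qquad P=1+\frac{\kappa y}{2\epsilon},\qquad Q=\frac{\epsilon^2-1}{2\epsilon}+\frac{\kappa y}{2},\tag{2.4}
$$

$$
\tilde m'=\alpha\,y\,e^{-\epsilon y}\sin y,\qquad \alpha=\frac{\kappa^2}{2\epsilon}.\tag{2.5}
$$

Since $Q+iP=(\epsilon+i)^2[1+(\epsilon-i)y]/(2\epsilon)$, we can write $\tilde m=1-\mathcal R\sin\Phi$, with

$$
\mathcal R=\frac{\kappa}{2\epsilon}\sqrt D\,e^{-\epsilon y},\qquad D=1+2\epsilon y+\kappa y^2,\tag{2.6}
$$

$$
\Phi=y+\chi,\qquad \chi=2\vartheta-\arg[1+(\epsilon+i)y],\qquad \vartheta=\arctan q .\tag{2.7}
$$

The function $\chi$ decreases from $2\vartheta$ to $\vartheta$, and $\Phi'=1-1/D$ lies in $(0,1)$. Hence $u$ oscillates between the envelopes

$$
L=\frac{1-\mathcal R}{y}\ \leq\ u\ \leq\ U=\frac{1+\mathcal R}{y}.\tag{2.8}
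$$

Both $1/y$ and $\mathcal R/y$ decrease, so $U$ decreases strictly from $\infty$ to $0$. On the other hand, $L$ is not monotonic, and this is the origin of the effects described below.

## 3. Structure of horizons and mass gaps

### 3.1 Mass windows

Let us define the non-oscillating functions

$$
\theta(y)=\operatorname{arccot}\Big(\epsilon-\frac1y\Big)\in(0,\pi),\qquad
E(y)=\frac{\alpha y^3+\kappa y^2+(\epsilon-\epsilon^{-1})y-1}{\sqrt{1-2\epsilon y+\kappa y^2}}\;e^{-\epsilon y},\tag{3.1}
$$

and let $Y$ be the largest root of $E(Y)=1$. In Appendix A we prove the following statements.

1. For $q\geq1$, the number of local maxima of $u$ is exactly
$$
n(q)=\Big\lceil\frac{Y-\theta(Y)}{2\pi}\Big\rceil,\tag{3.2}
$$
while $n=1$ for $q\leq1$. The function $n(q)$ is non-decreasing, with unit jumps at thresholds $1<q_1^*<q_2^*<\cdots$.

2. The maxima $y_k^+$ and the minima $y_k^-$ are non-degenerate and are ordered as $y_0^+<y_1^-<y_1^+<\dots<y_{n-1}^+$.

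3. The values $u_k^\pm=u(y_k^\pm)$ satisfy $u_0^+>u_1^+>\dots>u_{n-1}^+>0$.

Since $n_{\rm E}+1=2n$, Eq. (3.2) is the exact form of the bound estimated in [6]. The first ten thresholds were computed numerically there, and item 3 was observed in the plots.

To each maximum we associate an opening mass and a closing mass,

$$
M_k=\frac1{2Gb\,u_k^+},\qquad \bar M_k=\frac1{2Gb\,u_k^-},\tag{3.3}
$$

with $\bar M_k=\infty$ if $k=0$ or $u_k^-\leq0$. The $k$-th increasing branch of $u$ crosses the level $\lambda$ precisely when $M$ lies in the *window* $(M_k,\bar M_k)$. Each upward crossing is followed by one downward crossing, so

$$
N(M)=2\,\#\{k:\ M_k<M<\bar M_k\}.\tag{3.4}
$$

Therefore, the bound $2n$ is attained only if all the windows have a common point.

### 3.2 Actual number of horizons

From here to the end of Sec. 3 we assume $q\geq3$. The proofs are in Appendix B.

By (2.8), all horizons lie in the set

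$$
\mathcal B=\{y>0:\ |1-\lambda y|\leq\mathcal R(y)\},\tag{3.5}
$$

whose total length we denote by $\ell(M)$. The envelope $L$ has a single positive maximum, at a point $y_\star>2q$. Let

$$
\lambda_\star=L(y_\star),\qquad M_\star=\frac{1}{2Gb\lambda_\star},\qquad U(\ell_\star)=\lambda_\star,\tag{3.6}
$$

where the last equation defines $\ell_\star$. There are two regimes.

1. For $M\leq M_\star$, the set $\mathcal B$ is one interval, and $\ell(M)$ increases up to $\ell_\star$.

2. For $M>M_\star$, it consists of two intervals, one adjacent to the centre and one containing the Schwarzschild radius. Here $\ell(M)$ decreases.

In both regimes the length of $\mathcal B$ fixes the number of horizons up to a bounded error:

$$
-4<N(M)-\frac{\ell(M)}{\pi}<5\qquad\text{for all }M>0 .\tag{3.7}
$$

### 3.3 Maximal number of horizons

Our main result is that the number of horizons is largest just before the first window closes. In other words,

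$$
N_{\max}=2\,\#\Big\{k:\ M_k<\min_j\bar M_j\Big\}.\tag{3.8}
$$

More windows may open afterwards, but they never raise $N(M)$ above this value. In terms of the envelopes alone,

$$
-2<N_{\max}-\frac{\ell_\star}{\pi}<5 .\tag{3.9}
$$

For large $q$, Eqs. (3.9) and (3.2) yield

$$
N_{\max}=\frac q\pi\Big[2\ln q+2\ln\ln q+\ln2+1+W_0(e^{-1})+o(1)\Big],\tag{3.10}
$$

$$
n_{\rm E}+1=\frac q\pi\Big[3\ln q+2\ln\ln q+\ln\tfrac92+o(1)\Big].\tag{3.11}
$$

Hence $N_{\max}/(n_{\rm E}+1)\to2/3$. It follows that the minima $u_k^-$ cannot form an increasing sequence for large $q$, for in that case all the windows would contain the last one.

The difference already appears at $q=3.05$, where the thresholds tabulated in [6] give $n=4$. This case can be checked by hand from (2.4) and (2.5).

- At an extremum we have $u=\tilde m'$. Thus $u_3^+$ is at most the maximum of $\tilde m'$ on $(6\pi,7\pi)$, which occurs at $y\approx20.149$ and is below $0.0492$.
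- We have $\tilde m\geq\tilde m(4\pi)>0.639$ on $[3\pi,5\pi]$, and $u'(4\pi+0.2)>0$. Thus $y_2^-<12.77$ and $u_2^->0.05$.

Consequently $\bar M_2<M_3$. As the mass grows, $N(M)$ takes the values $0,2,4,6,4,6,4$, and never reaches the bound 8.

### 3.4 Limit of large mass

The windows that never close correspond to the regions where $\tilde m\leq0$, as noticed in [6]. Counting them, we find that for all sufficiently large $M$ the number of horizons is

$$
N_\infty=2+2\Big\lfloor\frac{q\,x_\infty}{2\pi}\Big\rfloor,\qquad x_\infty=-\beta-W_{-1}(-\beta e^{-\beta}),\qquad\beta=\frac2{1+q^2}.\tag{3.12}
$$

For large $q$ this is $(q/\pi)[2\ln q+\ln\ln q+o(1)]$. Thus $N_\infty/N_{\max}\to1$, and very massive black holes keep almost the maximal number of horizons.

Let $M_{\rm c}$ be the mass beyond which $N(M)$ is constant. For all sufficiently large $q$,

$$
M_{\rm c}>\frac{N_\infty}{4Ga}\sim\frac{q\ln q}{2\pi Ga}.\tag{3.13}
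$$

This exceeds the estimate of [6], which is of order $(\ln q)/(Ga)$, by a factor at least of order $q$. The last window does open at a mass of order $(\ln q)/(Ga)$, but inner horizons continue to merge long afterwards.

## 4. Lee–Wick black holes with more derivatives

The $q\ln q$ law is not particular to the sixth-derivative model. Consider

$$
f(z)=f_0(z)\prod_{j=1}^{J}\Big[\Big(1-\frac z{\mu_j^2}\Big)\Big(1-\frac z{\bar\mu_j^2}\Big)\Big]^{\nu_j},\qquad\mu_j=\sigma_ja+ib_j .\tag{4.1}
$$

Here $f_0$ is any real polynomial with $f_0(0)=1$ and no zeros for $z\leq0$, and the $b_j>0$ are distinct. We assume that $\sigma_1=1$, and that $\sigma_j>1$ and $\nu_j\leq\nu_1\equiv\nu$ for $j>1$. In particular, the first pair is the least damped one.

Let $q=b_1/a\to\infty$ with $f_0$, $b_j$, $\sigma_j$ and $\nu_j$ fixed. In Appendix C we prove that

$$
N_{\max}=\frac q\pi\big[2\nu\ln q+(\nu+1)\ln\ln q\big]+O(q),\tag{4.2}
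$$

$$
N(M)=\frac q\pi\big[2\nu\ln q+\nu\ln\ln q\big]+O(q)\quad\text{for all sufficiently large }M,\tag{4.3}
$$

$$
n_{\rm E}=\frac q\pi\big[(2\nu+1)\ln q+(\nu+1)\ln\ln q\big]+O(q).\tag{4.4}
$$

The other poles affect only the $O(q)$ terms. In all these models, counting extrema overestimates the maximal number of horizons by the asymptotic factor $(2\nu+1)/(2\nu)$.

## 5. Black hole remnants

We now return to the sixth-derivative model. The Hawking temperature is [6]

$$
T=-\frac{b}{4\pi}\,\frac{u'}{u}\,e^{B/2},\tag{5.1}
$$

evaluated at the outermost zero of $A$. Since the maxima of $u$ decrease, the double zero at $M=M_k$ is the outermost zero for every $k$. Hence there are exactly $n(q)$ black hole regimes, each bounded below by a remnant with $T=0$.

Apart from the extrema, $u$ has a critical point only when $q$ is a threshold. That point lies beyond all the extrema and gives one additional configuration with $T=0$, whose outer horizon is triple.

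The counting of extrema in [6] is therefore correct for the remnants, whose number grows as $(3/2\pi)\,q\ln q$. For large $q$, however, the number of regimes is asymptotic to $\tfrac34N_{\max}$ rather than $\tfrac12N_{\max}$.

For the lightest remnant, Eq. (2.5) gives

$$
\frac1{GaM_0}=\Big(q+\frac1q\Big)^2\max_{0<y<\pi}\frac1y\int_0^y dt\;t\,e^{-t/q}\sin t .\tag{5.2}
$$

Both factors increase with $q$ for $q\geq1$. In this range the mass gap thus decreases with $q$ at fixed $a$, as expected in [6].

Finally, $u'>0$ on $(0,y_0^+)$, so the innermost horizon has non-zero surface gravity for every $M>M_0$. No choice of parameters makes it degenerate, as the mechanism of [12] for avoiding mass inflation would require.

## 6. Summary and conclusions

Each pair of horizons of a sixth-derivative Lee–Wick black hole exists in a window of masses. The number of windows is given exactly by (3.2) and equals the number of black hole regimes. The maximal number of horizons is instead set by the overlap of the windows. It is given by (3.8)–(3.10), and is asymptotically two thirds of the previously known bound. In the models (4.1) with more derivatives, this fraction becomes $2\nu/(2\nu+1)$.

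All these statements concern the effective metrics (2.1). We have not addressed whether the solutions of the complete field equations have the same structure, or whether the inner horizons are stable.

## Appendix A. Extrema of the function $u$

### A.1 Position of the extrema

Let $\mathcal G=y^2u'=y\tilde m'-\tilde m$ and $\Delta=1-2\epsilon y+\kappa y^2$. From (3.1),

$$
\sin\theta=\frac y{\sqrt\Delta},\qquad\cos\theta=\frac{\epsilon y-1}{\sqrt\Delta},\qquad\theta'=-\frac1\Delta,
$$

so that

$$
\mathcal G'=y\tilde m''=-\alpha y\sqrt\Delta\,e^{-\epsilon y}\sin(y-\theta).\tag{A.1}
$$

The function $y-\theta$ increases from $-\pi$ to $\infty$. For $j\geq0$, define $s_j\in(j\pi,(j+1)\pi)$ by $s_j-\theta(s_j)=j\pi$. Then $\mathcal G$ has maxima at $s_{2k}$ and minima at $s_{2k+1}$, and is strictly monotonic in between.

Since $\mathcal G(0)=0$, we have $\mathcal G(s_0)>0$. At $y=(2k+1)\pi$ we have $\mathcal G=-1-Pe^{-\epsilon y}<0$, whence $\mathcal G(s_{2k+1})<0$. This leaves two possibilities for each $k$.

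- If $\mathcal G(s_{2k})\leq0$, then $u$ has no extremum in $[s_{2k-1},s_{2k+1}]$.
- If $\mathcal G(s_{2k})>0$, then $\mathcal G$ has exactly two zeros there, both simple, namely
$$
y_k^-\in(s_{2k-1},s_{2k}),\qquad y_k^+\in(s_{2k},(2k+1)\pi).\tag{A.2}
$$

For $k=0$ only $y_0^+$ is present. Moreover, $u_k^+=\tilde m'(y_k^+)>0$.

### A.2 Number of extrema

We interpolate the values $\mathcal G(s_{2k})$ by a smooth function, in the spirit of the classical Sonin–Pólya argument [13]. Define

$$
\Gamma(y,t)=e^{-\epsilon y}\big[P\cos t+(Q+\alpha y^2)\sin t\big].
$$

Then $\mathcal G(y)=\Gamma(y,y)-1$ and $E(y)=\Gamma(y,\theta(y))$, so $\mathcal G(s_{2k})=E(s_{2k})-1$. The computation leading to (A.1) also shows that $(\partial_y+\partial_t)\Gamma=0$ at $t=\theta(y)$. Therefore,

$$
E'=(\theta'-1)\,\partial_t\Gamma=-\Big(1+\frac1\Delta\Big)\frac{e^{-\epsilon y}}{2\epsilon\sqrt\Delta}\,\big[\epsilon\kappa^2y^3-2\kappa y^2-4\epsilon y+1-\epsilon^2\big].\tag{A.3}
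$$

Let $q\geq1$. By Descartes' rule, the cubic has at most two positive roots, counted with multiplicity. At $y=1/\kappa$ it equals $-(1+3\epsilon+\epsilon^4)/\kappa<0$, so exactly one root exceeds $1/\kappa$. Also $s_0>1$, because $\theta(1)\geq\pi/2$.

Hence on $[s_0,\infty)$ the derivative $E'$ changes sign at most once, from positive to negative. Since $E(s_0)>1$ and $E\to0$, on this half-line $E>1$ for $y<Y$ and $E<1$ for $y>Y$. The $k$-th maximum thus exists if and only if $s_{2k}<Y$, that is, $2k\pi<Y-\theta(Y)$. This proves (3.2).

For the dependence on $q$, let $k\geq1$ and let $\epsilon>0$ be arbitrary. As $\mathcal G'(s_{2k})=0$, only the explicit dependence on $\epsilon$ contributes to

$$
\frac{d\,\mathcal G(s_{2k})}{d\epsilon}=-\frac{\kappa y\,e^{-\epsilon y}}{2\epsilon^2\sqrt\Delta}\big[\epsilon\kappa y^3+(1-\epsilon^2)y^2-\epsilon y-2\big]\Big|_{y=s_{2k}} .\tag{A.4}
$$

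With $x=\epsilon y$, the bracket equals $\epsilon(y^3-y)+x^2(x-1)+y^2-2$. It is positive because $y>2\pi$ and $x^2(x-1)\geq-4/27$. Thus $\mathcal G(s_{2k})$ increases strictly with $q$.

At $q=1$ this value is negative, since $\mathcal G+1\leq e^{-y}(1+2y+2y^2)<1$ for $y\geq2\pi$. As $q\to\infty$ it diverges, by (3.1). So it vanishes at a unique $q_k^*>1$, where $s_{2k}=Y$. There $\mathcal G(s_{2k+2})<0$, whence $q_{k+1}^*>q_k^*$. This also shows that $n=1$ for $q\leq1$.

### A.3 Ordering of the maxima

Let $q\geq1$. Define $p_k$ (for $k\geq0$) and $l_k$ (for $k\geq1$) by

$$
\Phi(p_k)=2k\pi+\frac{3\pi}2,\qquad\Phi(l_k)=2k\pi+\frac\pi2 ,
$$

so that $u(p_k)=U(p_k)$ and $u(l_k)=L(l_k)$. With $w=(\epsilon+i)y$ we have

$$
\theta+\chi=2\vartheta+\arg\frac{w-1}{w+1}.
$$

The last term lies in $(0,\pi/2)$ when $|w|>1$, and $\pi/2\leq2\vartheta<\pi$. Hence $\Phi(s_j)-j\pi\in(\pi/2,3\pi/2)$, which means that

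$$
s_{2k-1}<l_k<s_{2k}<p_k<s_{2k+1}.\tag{A.5}
$$

On $[s_{2k},s_{2k+1}]$ the function $u$ is largest at $y_k^+$. Since $U$ decreases,

$$
u_k^+\geq U(p_k)>U(y_{k+1}^+)\geq u_{k+1}^+ .\tag{A.6}
$$

Similarly, on $[s_{2k-1},s_{2k}]$ it is smallest at $y_k^-$, so $u_k^-\leq L(l_k)$.

## Appendix B. Counting of the horizons

Throughout this Appendix, $q\geq3$.

### B.1 Shape of the envelopes

From (2.6) and the inequality $y(\epsilon+\kappa y)<D$,

$$
\gamma\equiv-\frac{\mathcal R'}{\mathcal R}=\epsilon-\frac{\epsilon+\kappa y}{D}=\frac{y(\epsilon\kappa y+\epsilon^2-1)}{D}>\epsilon-\frac1y,\tag{B.1}
$$

$$
\frac{\mathcal R''}{\mathcal R}=\epsilon^2-\frac{2\epsilon(\epsilon+\kappa y)}D+\frac1{D^2}>\epsilon\Big(\epsilon-\frac2y\Big).\tag{B.2}
$$

By (B.1), $\mathcal R$ first increases and then decreases. Since $\mathcal R(0)>1$ and $\mathcal R(2q)>(1+q^2)e^{-2}>1$, we have $L<0$ on $(0,2q]$.

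Next, $y^2L'=\mathcal J-1$, where $\mathcal J=\mathcal R-y\mathcal R'$ satisfies $\mathcal J'=-y\mathcal R''$. On $[2q,\infty)$ the function $\mathcal J$ decreases from a value above 1 to zero. Thus $L$ increases up to a unique maximum at $y_\star>2q$ and then decreases to zero. In particular,

$$
0<\lambda_\star<\frac\epsilon2<\gamma(y)\qquad\text{for }y\geq2q .\tag{B.3}
$$

Define $y_3$ by $U(y_3)=\lambda$. For $\lambda\geq\lambda_\star$ we have $\mathcal B=(0,y_3]$, whose length decreases with $\lambda$. For $\lambda<\lambda_\star$ we have $\mathcal B=(0,y_1]\cup[y_2,y_3]$, where $y_1<y_\star<y_2$ solve $L=\lambda$. Implicit differentiation and (B.3) give $dy_1/d\lambda>0$ and

$$
\frac{dy_2}{d\lambda}=-\frac{1-\mathcal R}{\lambda(\lambda-\gamma\mathcal R)}\Big|_{y_2}<-\frac1{\lambda^2}<-\frac{1+\mathcal R}{\lambda(\lambda+\gamma\mathcal R)}\Big|_{y_3}=\frac{dy_3}{d\lambda}.
$$

Here $\lambda-\gamma\mathcal R=-yL'$ is positive at $y_2$. Therefore $\ell=y_1+y_3-y_2$ increases with $\lambda$ for $\lambda<\lambda_\star$. This establishes the two regimes of Sec. 3.2.

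### B.2 Proof of (3.7) and (3.9)

At an upward crossing, $\tilde m'=u+yu'>0$. By (2.5) and (A.2), such crossings occur only in the intervals $(2k\pi,(2k+1)\pi)$, at most once in each.

For $\lambda<\lambda_\star$, fewer than $y_1/(2\pi)+1$ of these intervals meet $(0,y_1]$, and fewer than $(y_3-y_2+\pi)/(2\pi)+1$ meet $[y_2,y_3]$. Thus $N<\ell/\pi+5$. For $\lambda\geq\lambda_\star$, the same argument gives $N<\ell/\pi+2$.

For the lower bound, set $l_0=0$. There is an upward crossing in $(l_k,p_k)$ whenever $u(l_k)<\lambda<u(p_k)$. The second inequality holds for $p_k<y_3$, and the number of such $k$ is at least

$$
\frac{\Phi(y_3)-3\pi/2}{2\pi}>\frac{y_3}{2\pi}-\frac34 .
$$

For $\lambda>\lambda_\star$ the first inequality always holds, so $N>\ell/\pi-3/2$. For $\lambda\leq\lambda_\star$ it fails only if $l_k\in[y_1,y_2]$. As $\Phi'<1$, this excludes at most $(y_2-y_1)/(2\pi)+1$ values of $k$, so $N>\ell/\pi-7/2$.

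This proves (3.7). Equation (3.9) follows from $\ell\leq\ell_\star$ and from the limit $\lambda\to\lambda_\star^+$.

### B.3 Proof of (3.12) and (3.13)

On $[(2k-1)\pi,(2k+1)\pi]$, the function $\tilde m$ is positive at the endpoints and is smallest at $2k\pi$, where

$$
\tilde m(2k\pi)=1-\Big(1+\frac x\beta\Big)e^{-x},\qquad x=\frac{2k\pi}{q}.\tag{B.4}
$$

Hence $u$ has a non-positive minimum in this interval if and only if $e^x\leq1+x/\beta$. By convexity, this means $x\leq x_\infty$, where $x_\infty$ is the positive root of $e^x=1+x/\beta$. This proves (3.12).

We shall also need two consequences of (B.4). First, $u_1^-<0$, because $(1+3\pi)e^{-2\pi/3}>1$. Second, $x_\infty>3$ for $q\geq4$, because $e^3<1+51/2$.

Now let $k=N_\infty/2$, the first index for which (B.4) is positive. For large $q$ we have $k<n$, by (3.11). Comparing (B.4) at $k$ and $k-1$ gives

$$
\tilde m(2k\pi)<1-e^{-2\pi\epsilon}<2\pi\epsilon .
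$$

Thus $0<u_k^-\leq u(2k\pi)<\epsilon/k$, so $\bar M_k$ is finite and exceeds $k/(2Ga)$. On the other hand, by (A.5) and (A.6), every opening mass is below $\pi n/(Gb)=O(\ln q)/(Ga)$. For large $q$ the number of horizons therefore drops at $\bar M_k$, which proves (3.13).

### B.4 Proof of (3.8)

The main step is to show that, for $1\leq j<k<n-1$,

$$
u_j^-\geq u_k^+\quad\Longrightarrow\quad u_{j+1}^->u_{k+1}^+ .\tag{B.5}
$$

*A comparison principle.* Given a point $z$, define $z(\tau)$ by $\Phi(z(\tau))=\Phi(z)+\tau$, and let

$$
\mathcal Tz=z(2\pi),\qquad v(\tau)=\frac{1-\mathcal R(z(\tau))\sin\Phi(z)}{z(\tau)} .
$$

Then $v(0)=u(z)$ and $v(2\pi)=u(\mathcal Tz)$. Moreover, $dv/d\tau=-V(z(\tau),v)$, where

$$
V(y,v)=\frac{v+\gamma\,(vy-1)}{y\,\Phi'}=\epsilon v+\frac{v(1+2\epsilon y)}{y^2(2\epsilon+\kappa y)}+\frac{1-\epsilon^2-\epsilon\kappa y}{y(2\epsilon+\kappa y)} .
$$

Differentiating at fixed $v$,

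$$
y^2(2\epsilon+\kappa y)^2\,\partial_yV=\epsilon\kappa^2y^2-2(1-\epsilon^2)(\epsilon+\kappa y)-v\Big[\frac{4\epsilon}y+3\kappa+4\epsilon^2+4\epsilon\kappa y\Big].\tag{B.6}
$$

Suppose that $y\geq\max(10,5q/2)$ and $v<2/y$. Since $\epsilon\leq1/3$, the first two terms add up to at least $(\epsilon y-2)y-2\epsilon\geq13/3$. The product of $v$ and the bracket is less than

$$
\frac{8\epsilon}{y^2}+\frac{6\kappa+8\epsilon^2}{y}+8\epsilon\kappa<4 .
$$

Hence $\partial_yV>0$ in this region.

Take two points with $\max(10,5q/2)\leq z<\hat z$ and $\mathcal R(\hat z)<1$, and let $v$ and $\hat v$ be the corresponding functions. As $\mathcal R$ decreases beyond $2q$, we have $\hat v(\tau)<2/\hat z(\tau)$ for $\tau\geq0$. Whenever $v=\hat v$, it follows that $d(v-\hat v)/d\tau>0$. Consequently,

$$
u(z)\geq u(\hat z)\quad\Longrightarrow\quad u(\mathcal Tz)>u(\mathcal T\hat z).\tag{B.7}
$$

*Proof of (B.5).* Assume $u_j^-\geq u_k^+$. Then $u_j^->0$, so $\mathcal R(l_j)<1$. By Sec. B.3, we also have $j\geq2$ and $2j\pi>qx_\infty$, and all later minima are positive. At a positive minimum $\tilde m'=u>0$, so $y_i^->2i\pi$ for $i\geq j$. Define $z<\tilde z<\hat z$ by

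$$
\mathcal Tz=y_{j+1}^-,\qquad\mathcal T\tilde z=y_{k+1}^-,\qquad\mathcal T\hat z=y_{k+1}^+ .
$$

Equation (2.7) gives $\mathcal Ty-y<5\pi/2$. Also $\mathcal Ts_i>s_{i+2}$, because $\theta+\chi$ decreases. Therefore,

$$
2j\pi-\frac\pi2<z<s_{2j},\qquad2k\pi-\frac\pi2<\tilde z<\hat z<s_{2k+1}.\tag{B.8}
$$

These points satisfy the hypotheses of (B.7). Indeed $z>10$, which suffices for $q\leq4$, while for $q\geq4$ we have $z>3q-\pi/2>5q/2$. In addition $\hat z>l_j$, so $\mathcal R(\hat z)<1$.

Since $u(\mathcal T\tilde z)<u(\mathcal T\hat z)$, the implication (B.7) forces $u(\tilde z)<u(\hat z)$. But $\tilde z>y_{k-1}^+$, and $u$ decreases on $[y_{k-1}^+,y_k^-]$. Hence $\hat z\in(y_k^-,s_{2k+1})$, and so $u(\hat z)\leq u_k^+$.

By (B.8), we also have $z\in(y_{j-1}^+,y_j^+)$, and so $u(z)\geq u_j^-$. Thus $u(z)\geq u(\hat z)$, and (B.7) gives (B.5).

*Conclusion.* Let $\bar M_j$ be the smallest closing mass, and let $K$ be the number of opening masses below it. Just below $\bar M_j$ (or for large $M$, if $\bar M_j=\infty$) exactly $K$ windows are open. Hence $N_{\max}\geq2K$, with equality if $K=n$.

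If $K<n$, then $j<K$ and $\bar M_j\leq M_K$. Iterating (B.5) gives $\bar M_{j+i}\leq M_{K+i}$ whenever $K+i<n$. As the opening masses increase, two windows with indices at least $j$ are disjoint if the indices differ by $K-j$ or more. So at most $K-j$ of them are open at any mass. There are only $j$ other windows, whence $N(M)\leq2K$. This proves (3.8).

### B.5 Proof of (3.10) and (3.11)

Uniformly for $x=y/q\geq1$, and up to factors $1+O(q^{-2})$,

$$
\mathcal R\simeq\tfrac12q^2xe^{-x},\qquad\mathcal J\simeq\tfrac12q^2x^2e^{-x},\qquad E\simeq\tfrac12q^3x^2e^{-x}.
$$

The equation $E(Y)=1$ becomes $x=3\ln q+2\ln x-\ln2+o(1)$. Its large root, inserted in (3.2), gives (3.11). Likewise, $\mathcal J(y_\star)=1$ gives

$$
x_\star\equiv y_\star/q=2\ln q+2\ln\ln q+\ln2+o(1).
$$

Write $\ell_\star=q(x_\star+\delta)$, with $\delta>0$. The equation $U(\ell_\star)=L(y_\star)$ then reads

$$
\frac{\delta}{1+\delta/x_\star}=(1+e^{-\delta})\big[1+O(q^{-2})\big].
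$$

Hence $\delta$ is bounded and tends to the root of $\delta=1+e^{-\delta}$, which is $1+W_0(e^{-1})$. Together with (3.9), this proves (3.10).

## Appendix C. Models with more derivatives

We use units with $b\equiv b_1=1$, so that $y=r$ and $a=\epsilon$. All implied constants are independent of $q$ and $M$.

### C.1 Asymptotic form of the mass function

Closing the contour in (2.2) and using $\tilde m(\infty)=1$, we get

$$
(\tilde m-1)^{(p)}=2\sum_{\operatorname{Im}k>0}\operatorname{Res}\frac{(ik)^p(1-p-iky)\,e^{iky}}{k\,f(-k^2)},\qquad p=0,1,2,3 .\tag{C.1}
$$

For small $\epsilon$, in a fixed disc around $k=b_j$ we can write

$$
\frac1{kf(-k^2)}=\frac{H_j(k)}{[(k-b_j)^2+\sigma_j^2\epsilon^2]^{\nu_j}},
$$

with $H_j$ analytic and uniformly bounded. Moreover, $H_1=H_*+O(\epsilon)$ for $|k-1|\leq2\epsilon$, where $H_*>0$ is a constant.

Substitute $k=1+\epsilon t$. For $x\geq1$, the leading part of the residue at $t=i$ comes from applying all $\nu-1$ derivatives to $e^{ixt}$. The residue at $k=1+i\epsilon$ is thus

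$$
-\frac{H_*}{2^\nu(\nu-1)!}\,q^{2\nu}x^\nu e^{-x}\,i^pe^{iy}\,\big[1+O(\epsilon+1/x)\big],
$$

and the pole at $k=-1+i\epsilon$ gives its complex conjugate. In the same way, the $j$-th pair contributes $O(q^{2\nu_j}x^{\nu_j}e^{-\sigma_jx})$. The zeros of $f_0$ give poles at a fixed distance from the real axis, which contribute $O(e^{-\zeta y})$ for some fixed $\zeta>0$.

Consequently, there are constants $C>0$ and $X\geq2\nu+2$ such that, for large $q$ and $x\geq X$,

$$
(\tilde m-1)^{(p)}=-\mathcal A\,\Big[\cos\Big(y+\frac{p\pi}2\Big)+\eta_p\Big],\qquad\mathcal A=Cq^{2\nu}x^\nu e^{-x},\qquad|\eta_p|\leq\frac1{10}.\tag{C.2}
$$

In this range, the logarithmic derivatives of $\mathcal A$ and $x\mathcal A$ with respect to $x$ are at most $-1/2$. Define $x_0,x_1,x_2>X$ by $\mathcal A=1$, $x\mathcal A=1$ and $qx\mathcal A=1$, respectively. Up to $O(1)$, these are the brackets in (4.3), (4.2) and (4.4).

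### C.2 Density of zeros

For $x\geq X$, a zero of $\tilde m''$ requires $|\cos y|\leq1/10$. By (C.2), $\tilde m'''$ has constant sign on each interval where this holds. Hence $\tilde m''$ has at most one zero between consecutive multiples of $\pi$.

For $x\leq X$ we use the argument of de la Vallée Poussin [14]. By (C.1), $g=\tilde m''$ is a non-zero solution of an equation $g^{(d)}=\sum_{i<d}c_ig^{(i)}$, with $d$ fixed and $|c_i|\leq C_1$ uniformly in $q$. If $g$ has $d$ zeros in an interval of length $s\leq1$, Rolle's theorem gives $\max|g^{(i)}|\leq s\max|g^{(d)}|$ on that interval for all $i<d$. For $s<1/(dC_1)$, the equation then forces $g\equiv0$. Thus $\tilde m''$ has only $O(q)$ zeros with $x\leq X$.

Let $h=\lambda y-\tilde m$, whose sign changes are the horizons. We have $h''=-\tilde m''$ and $\mathcal G'=y\tilde m''$. By Rolle's theorem, each of $h$ and $\mathcal G$ has at most $q\xi/\pi+O(q)$ zeros with $x\leq\xi$, and $O(q)$ zeros in any $y$-interval of length $O(q)$.

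### C.3 Proof of (4.2)–(4.4)

*Maximal number.* A zero of $h$ with $x\geq x_1$ satisfies $|1-\lambda y|\leq2\mathcal A\leq2/x\leq1/2$. Hence $\lambda y\geq1/2$ and

$$
\Big|y-\frac1\lambda\Big|\leq\frac{2}{\lambda x}\leq\frac{4y}{x}=4q .
$$

There are only $O(q)$ such zeros, so $N(M)\leq qx_1/\pi+O(q)$ for every $M$.

Conversely, take $\lambda=1/(qx_1)$. For $X\leq x\leq x_1$, let $t=x_1-x$. Then $|1-\lambda y|=t/x_1$ and $\mathcal A\geq e^{t/2}/x_1$. Since $t\leq(2/e)\,e^{t/2}$, we get $|1-\lambda y|<0.9\,\mathcal A$. By (C.2), $h$ alternates in sign at the multiples of $\pi$ in this range. This proves (4.2).

*Large mass.* Fix $q$ and let $\lambda$ be small. For $X\leq x\leq x_0-1$ we have $0.9\,\mathcal A>1\geq|1-\lambda y|$, so $h$ again alternates in sign. For $x\geq x_0+2$ we have $|\tilde m-1|<1/2$, so a zero requires $y>1/(2\lambda)$. There $h'>0$, because $\tilde m'$ decays exponentially. At most one zero lies in that region, and Sec. C.2 yields (4.3).

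*Extrema.* By (C.2), $\mathcal G=-1+qx\mathcal A\,(\sin y+\eta)$ for $x\geq X$, with $|\eta|\leq1/5$ when $q$ is large. This function alternates in sign at the odd multiples of $\pi/2$ for $X\leq x\leq x_2-1$, and it is negative for $x\geq x_2+1$. Together with Sec. C.2, this proves (4.4).
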